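\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\nn}{\nonumber}
\newcommand{\cd}{\!\cdot\!}
\def\gev{\,{\rm GeV}}

\begin{document}

\title{Kinematic proton mass corrections to all orders in
wide-angle Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We sum the contributions of twist-two quark operators and all their
descendants to real Compton scattering at leading order in $\alpha_s$.
All six helicity amplitudes are obtained in closed form, with their
exact dependence on the proton mass and without any choice of partonic
Mandelstam variables. In the handbag limit the mass correction can lie
outside the range of the prescriptions now used to estimate it, and it
changes $K_{LS}/K_{LL}$ at leading order in the mass. Dynamical
higher-twist terms are not included.
\end{abstract}

\maketitle

The handbag approach \cite{rad,DFJK,hkm} describes $\gamma p\to\gamma p$
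at large $s$, $-t$ and $-u$ as scattering on a single massless quark.
It does not specify how the variables of this subprocess depend on the
proton mass $m$. Diehl, Feldmann, Huang and Kroll \cite{DFHK} compared
three prescriptions and took their spread as the uncertainty. They found
it to be large for a $4.3\gev$ beam, modest at $12\gev$, and small in
the ratio $K_{LS}/K_{LL}$ of spin transfer parameters. Later work has
used the same estimate \cite{Kroll17}. Kivel and Vanderhaeghen
\cite{KV14,KV15} kept the mass in the spinors and kinematic factors of
an effective theory analysis, but evaluated the hard coefficients with
a prescription for massless partonic variables. A recent study includes
the mass to first order \cite{Hatta}.

For virtual photons such ambiguities are removed by the operator product
expansion (OPE). Target mass corrections follow from the trace terms of
twist-two operators \cite{GP,BelM}. At nonzero momentum transfer one
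must also keep their descendants, i.e.\ their total derivatives
\cite{BM}. Braun, Ji and Manashov derived the OPE with all descendants
\cite{BJM20,BJM22} and evaluated it for deeply virtual Compton
scattering up to twist six \cite{BJM25}. That series cannot be truncated
for two real photons with momenta $q$ and $q'$, because its expansion
parameter $t/(q\cd q')$ then equals $-2$.

In this note we show that for real photons the complete series can be
summed. To our knowledge this has not been done before. We work in the
kinematic approximation of \cite{BM,BJM20}, keeping the twist-two quark
operators and all their descendants at leading order in $\alpha_s$. The
real-photon limit is taken for each operator. The sum over spins is
performed where it converges and then continued with the Feynman
prescription. No other approximation enters our main result. We do not
prove factorization, nor do we show that the omitted operators are less
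important than those we keep.

Let $P=(p+p')/2$, $\Delta=p'-p=q-q'$, $\Sigma=q+q'$ and
\begin{align}
Q^2&=-t, & \nu&=\frac{s-u}{Q^2}=\beta\cosh\zeta, \nn\\
\rho&=\frac{4m^2}{Q^2}, & \beta&=\sqrt{1+\rho}\,.
\end{align}
In the Breit frame $P=(\beta Q/2,0,0,0)$, $\Delta=(0,0,0,Q)$ and
$\Sigma=Q(\cosh\zeta,\sinh\zeta,0,0)$. An incoming photon of helicity
$\lambda=\pm1$ has the polarization
$e_\lambda=(\sinh\zeta,\cosh\zeta,i\lambda,0)/\sqrt2$. We define
\begin{equation}
{\cal M}(a,b)=i\!\int\! d^4z\,e^{-iq\cdot z}
\langle p'|T\,a\cd j(z)\,b\cd j(0)|p\rangle
\end{equation}
with $j^\mu=\sum_q e_q\bar q\gamma^\mu q$ and $a=e_\lambda$. The photon
helicity is conserved for $b=e_\lambda$ and flipped for
$b=e_{-\lambda}$. As matrices in the proton spin,
\begin{align}
{\cal M}(e_\lambda,e_\lambda)
 &=A_E-A_{\lambda}\,\sigma_++A_{-\lambda}\,\sigma_- ,\nn\\
{\cal M}(e_\lambda,e_{-\lambda})
 &=B_E-iB_M\,\sigma_y+\lambda B_P\,\sigma_z ,
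\label{spin}
\end{align}
where $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. The cross section is
$d\sigma/dt=\pi\alpha_{\rm em}^2S/(s-m^2)^2$ with
\begin{align}
S={}&\tfrac12\big(|A_+|^2+|A_-|^2\big)+|A_E|^2\nn\\
&+|B_M|^2+|B_E|^2+|B_P|^2 .
\label{S}
\end{align}

The soft input consists of the generalized parton distributions (GPDs)
\cite{Diehl}, summed over flavors with weight $e_q^2$:
\begin{align}
G_M&=H+E, & G_E&=H-E/\rho, \nn\\
G_A&=\widetilde H, & G_P&=\widetilde H-\widetilde E/\rho .
\end{align}
We introduce the kernel
\begin{equation}
C(y)=-\frac12\left[\frac{1}{1+y}\ln\frac{1-y}{2}
 +\frac{1}{1-y}\ln\frac{1+y}{2}\right],
\label{C}
\end{equation}
set $C_A=C_P=C$ and $C_M=C_E=yC$, and define
\begin{equation}
F_i(\nu)=\int_{-1}^1\!dx\;C_i(x\nu)\,G_i(x,1/\nu,t),
\label{F}
\end{equation}
with $\nu\to\nu-i0$. The same integral with the kernel
$[(y^2-1)C_i]''$ is denoted by $\hat F_i$. Our result is
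\begin{align}
A_\pm&=-2\sinh\zeta\,(\nu\pm\beta)
  \big[(\nu\mp\beta)(F_M\pm\beta F_A)\big]'' ,\nn\\
A_E&=-\frac{4m}{Q}\,\beta\sinh^2\!\zeta\;(\nu F_E)'' ,\nn\\
B_M&=2\sinh\zeta\,
  \Big\{\hat F_M-\big[(\nu^2-\beta^2)F_M\big]''\Big\},\nn\\
B_E&=\frac{4m}{\beta Q}
  \Big\{\nu\hat F_E-\big[(\nu^2-\beta^2)(\nu F_E)'\big]'\Big\},\nn\\
B_P&=\frac{4m}{Q}
  \Big\{\hat F_P-\big[(\nu^2-\beta^2)F_P'\big]'\Big\},
\label{main}
\end{align}
where primes denote $\partial/\partial\nu$ at fixed $t$ and $m$. The
kernels do not depend on the mass. The skewness is not a matter of
choice either: it is fixed to $\xi=-t/(s-u)$.

To derive (\ref{main}) we use the conformal twist-two operators of spin
$N$, normalized as
$i^{N-1}\bar q\gamma^{\{\mu_1}D^{\mu_2}\cdots D^{\mu_N\}}q$ plus total
derivatives. Vector operators contribute for even $N$, and axial ones
($\gamma^{\mu_1}\to\gamma^{\mu_1}\gamma_5$) for odd $N$. Their matrix
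elements, contracted with $z$ in all indices, are harmonic polynomials
$O_N(z)$. Until the end of Step~2 a prime stands for
$\Delta\cd\partial$. We first show that
\begin{align}
{\cal M}(e_\lambda,e_\lambda)&=\sum_N c_N\Big(\frac2t\Big)^{N-1}
  (-\lambda)^N\nn\\
 &\quad\times\big[(e_\lambda\cd\partial)^2O_N(q)
   +(e_\lambda\cd\partial)^2O_N(q')\big],\nn\\
{\cal M}(e_\lambda,e_{-\lambda})&=\sum_N Nc_N\Big(\frac2t\Big)^{N}\nn\\
 &\quad\times\big[\lambda^NO_N'(q)-(-\lambda)^NO_N'(q')\big],
\label{ends}
\end{align}
where $c_N=(2N+1)!\,k_N/[N!\,(N+1)!]$ and
\begin{equation}
k_N=\frac{K}{2(N-1)NL}\ \ (\text{even}),\quad
k_N=\frac{1}{2N(N+1)}\ \ (\text{odd}),
\end{equation}
with $K=N^2+N+2$ and $L=(N+1)(N+2)$. The polynomials thus enter only at
the two light-like points $q$ and $q'$, which is why the series can be
summed.

\begin{description}
\item[Step 1: Vector operators.]
\end{description}
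Let $X=-z^2+i0$, $w=\tau(1-\tau)$, $\delta=1-2\tau$ and
$\rho_N=i^{N-1}(2N+1)!/[(N-1)!\,N!^2]$. We contract Eq.~(2.1) of
\cite{BJM22} with vectors $a,b$ orthogonal to $q$ and $q'$. The product
of currents becomes
\begin{equation}
\frac{1}{i\pi^2}\sum_{N\,\rm even}\frac{\rho_N}{N+1}
\int_0^1\!d\tau\,w^Ne^{i\tau\Delta\cdot z}\,V_N ,
\end{equation}
where
\begin{widetext}
\begin{align}
V_N={}&(N+1)(a\cd b)\frac{\phi_N}{X^2}
+(a\cd z)\bigg[\frac{t}{4X}\Big(\frac1N-\frac{2w}{N+1}\Big)
   -\frac{1-2w}{wX^2}\bigg](b\cd\partial)O_N
+\frac{i\delta\,(a\cd z)}{2(N+1)X}
   \bigg[1-\frac{K}{2(N-1)(N+2)w}\bigg](b\cd\partial)O_N'\nn\\
&+\frac{(a\cd z)(b\cd z)}{(N+1)X^2}\bigg\{
   wt\Big[1-\frac{wtX}{4(N+2)}\Big]O_N
  -i\delta\Big[1-\frac{wtX}{2(N+2)}\Big]O_N'
  +\frac{X}{N+2}\Big[\frac{K}{4N(N-1)}-w\Big]O_N''\bigg\},
\label{V}\\
\phi_N={}&O_N-\frac{X}{4(N+1)}\big(wt\,O_N-i\delta\,O_N'\big).
\label{phi}
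\end{align}
\end{widetext}
We have dropped terms proportional to
$(a\cd z)(b\cd\partial)-(b\cd z)(a\cd\partial)$. They generate
transverse rotations, so their Fourier transform vanishes at the
longitudinal momentum $r=q-\tau\Delta$ that we need.

We approach the mass shell through $q^2=q'^2=\mu^2\to0^+$, so that
$-r^2=t\hat w$ with $\hat w=w+\mu^2/Q^2$. For a harmonic polynomial
$f_n$ of degree $n$, the transform
${\cal F}=(i/\pi^2)\int d^4z\,e^{-ir\cdot z}$ gives
\begin{align}
{\cal F}[f_n/X^2]&=(2i)^n(n-1)!\,f_n(r)/(-r^2)^n\quad(n\ge1),\nn\\
{\cal F}[f_n/X]&=4(2i)^n\,n!\,f_n(r)/(-r^2)^{n+1},
\label{FT}
\end{align}
and further factors of $z$ become $i\partial/\partial r$. In the
transform of $w^NV_N$ each power of $1/\hat w$ is matched by a power of
$w$. The limit $\mu\to0$ can therefore be taken under the integral.
With $Z=O_N(r)$ and $Y=(a\cd\partial)(b\cd\partial)O_N(r)$ we find
\begin{equation}
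{\cal F}[w^NV_N]=\frac{(2i)^N(N-2)!}{t^N}
\Big[\frac t2\,I_1+(N-1)(a\cd b)\,I_2\Big],
\end{equation}
where
\begin{align}
I_1={}&\Big(\frac{12w}{L}-\frac1N\Big)Y
 +\delta\Big(\frac{6w}{L}-Nk_N\Big)Y'\nn\\
 &+w\Big(k_N-\frac{2w}{L}\Big)Y'',\nn\\
I_2={}&\frac KL\,Z+\frac{K+4}{2L}\,\delta Z'
 +\Big(k_N-\frac{2w}{L}\Big)Z'' .
\end{align}
Along the segment from $q$ to $q'$ a prime equals $-d/d\tau$. Using
$w'=-\delta$, $\delta'=2$, $\delta^2=1-4w$ and $K+2N=L$, one finds that
both integrands are total derivatives:
\begin{align}
I_1&=\Big[w\Big(k_N-\frac{2w}{L}\Big)Y'
 +\delta\Big(\frac{2w}{L}-(N-1)k_N\Big)Y\Big]',\nn\\
I_2&=\Big[\Big(k_N-\frac{2w}{L}\Big)Z'+\frac{K}{2L}\,\delta Z\Big]'.
\end{align}
The contribution of spin $N$ to ${\cal M}$ is thus
\begin{align}
c_N\Big(\frac2t\Big)^{N}\Big\{&\frac t2\big[Y(q)+Y(q')\big]
 -(a\cd b)\big[Z'(q)-Z'(q')\big]\nn\\
 &-(a\cd b)\,N(N-1)\big[Z(q)+Z(q')\big]\Big\}.
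\label{vec}
\end{align}
For $b=a$ we have $a\cd b=0$ and obtain the first relation in
(\ref{ends}). For $b=e_{-\lambda}$ we have $a\cd b=-1$, and the Laplace
equation gives $tY/2=-(q\cd\partial)(q'\cd\partial)O_N$. By homogeneity
this equals $-(N-1)(NZ\mp Z')$ at $q$ and $q'$, respectively. Inserting
it in (\ref{vec}) yields the second relation.

\begin{description}
\item[Step 2: Axial operators.]
\end{description}
A light-ray form of the axial OPE is given in \cite{BJM25}. We need the
local form, which follows from conformal symmetry. In four dimensions
there is only one parity-odd three-point structure for two vectors and
a symmetric traceless tensor \cite{CPPR}. We construct it by
differentiating a scalar structure, as in \cite{CPPR,BJM20}.

Place the currents at $z_1,z_2$, with $z=z_1-z_2$, and let
\begin{equation}
\Phi_N=\int_0^1\!d\tau\,w^N e^{i\Delta\cdot(z_2+\tau z)}\,\phi_N(z).
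\end{equation}
By Eq.~(2.21) of \cite{BJM20} at twist two, $z^2\Phi_N$ transforms as a
product of two scalars of dimension zero. This holds up to terms of
order $X^2$ in $\phi_N$, which only give polynomials in $z$ below and do
not contribute for $r\ne0$. With
$\eta^{\mu\nu}=g^{\mu\nu}-2z^\mu z^\nu/z^2$, the expression
\begin{equation}
X^{-2}\,\epsilon(a,\eta b,\partial_1,\eta\partial_2)\,z^2\Phi_N
 =X^{-2}\,{\cal D}\Phi_N
\end{equation}
then transforms as a product of two currents. The Schouten identity
gives
\begin{align}
{\cal D}={}&\epsilon(a,b,z,\partial_2)(z\cd\partial_1+2)
 +\epsilon(a,b,z,\partial_1)(z\cd\partial_2-2)\nn\\
&-(a\cd z)\,\epsilon(b,z,\partial_1,\partial_2)
 -(b\cd z)\,\epsilon(a,z,\partial_1,\partial_2),
\end{align}
with all derivatives ordered to the right. We fix the sign of $\epsilon$
by $\gamma^{[\mu}\gamma^\rho\gamma^{\nu]}
=i\epsilon^{\mu\rho\nu\sigma}\gamma_\sigma\gamma_5$, so that
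\begin{equation}
\epsilon(e_\lambda,e_{-\lambda},k,l)
=\frac{i\lambda}{Q^2}\big[(k\cd\Delta)(l\cd\Sigma)
 -(k\cd\Sigma)(l\cd\Delta)\big].
\label{eps}
\end{equation}
For $\Delta=0$ the free quark propagator gives the axial term
$\sum_N i^{N-1}\epsilon(a,b,z,\partial)O_N/(\pi^2N!\,X^2)$, while
${\cal D}\to-2(N+1)\,\epsilon(a,b,z,\partial)$. This determines the
normalization. The axial part of the product of currents is
\begin{equation}
-\frac{1}{2\pi^2}\sum_{N\,\rm odd}\frac{\rho_N}{N(N+1)}\,
\frac{{\cal D}\Phi_N}{X^2}\,.
\label{ax}
\end{equation}
Under the $\tau$ integral we have $\partial_1=\partial+i\tau\Delta$ and
$\partial_2=-\partial+i(1-\tau)\Delta$.

For $a=b=e_\lambda\equiv e$, Eq.~(\ref{eps}) leads to
\begin{equation}
{\cal D}=-2\lambda(e\cd z)
\big[(e\cd z)(\Sigma\cd\partial)-(\Sigma\cd z)(e\cd\partial)\big].
\end{equation}
This operator commutes with $X$ and $\Delta\cd z$. It becomes
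$-i\lambda t\,(e\cd\partial)^2$ after Fourier transformation. Moreover
\begin{equation}
{\cal F}\Big[\frac{w^N\phi_N}{X^2}\Big]
=\frac{(2i)^N(N-1)!}{2(N+1)\,t^N}\,(\delta Z)'
\end{equation}
is again a total derivative. The first relation in (\ref{ends}) follows.

For $b=e_{-\lambda}$ the last two terms of ${\cal D}$ combine into a
transverse rotation and drop out. In the others we eliminate
$\Delta\cd z$ by partial integration in $\tau$. On a term of degree $d$
in $z$ this gives
\begin{align}
{\cal D}\to i\lambda\Big\{&\Lambda\,\big[2(d+1)+\partial_\tau\delta\big]
\nn\\
&+i(\Sigma\cd z)\big[(d+2)\delta-2\partial_\tau w\big]\Big\},
\end{align}
where $\Lambda=[(\Delta\cd z)(\Sigma\cd\partial)
-(\Sigma\cd z)(\Delta\cd\partial)]/t$, and $\partial_\tau$ acts on the
polynomial weight in $\tau$ to its right. The three terms of
$w^N\phi_N$ have weights $w^N$, $w^{N+1}$, $\delta w^N$ and degrees
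$N$, $N+2$, $N+1$. The transform of ${\cal D}\Phi_N/X^2$ is therefore
\begin{equation}
-i\lambda\,\frac{(2i)^N(N-1)!}{t^N}\!\int_0^1\!\!d\tau
\Big[J_0-\frac{NJ_1}{N+1}+\frac{J_2}{2(N+1)}\Big],
\label{Jsum}
\end{equation}
with
\begin{align}
J_0&=-Nw^{N-1}\big[(1-2w)\Lambda+w\delta\,\Sigma\cd\partial\big]
 \frac{Z}{\hat w^N},\nn\\
J_1&=-w^N\big[(N+1-2Nw)\Lambda+Nw\delta\,\Sigma\cd\partial\big]
 \frac{Z}{\hat w^{N+1}},\nn\\
J_2&=-w^{N-1}\big[N\delta(1-2w)\Lambda\nn\\
 &\hspace{5.5em}-w(1-N\delta^2)\,\Sigma\cd\partial\big]
 \frac{Z'}{\hat w^{N}} .
\end{align}
Here $\Lambda$ and $\partial$ act on $r$, with $\hat w=-r^2/t$. Up to
terms of order $\mu^2$, which contribute at most $\mu^2\ln\mu^2$, we
have $\Lambda\hat w=0$, $\Sigma\cd\partial\,\hat w=1$ and
\begin{equation}
\Lambda f_n=n\delta f_n+2wf_n',\qquad
\Sigma\cd\partial f_n=2nf_n-\delta f_n' .
\end{equation}
The logarithmic endpoint singularities cancel within each $J_i$. They
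leave a finite remainder, because
\begin{equation}
\frac{w^{n-1}}{\hat w^{n}}-\frac{w^{n}}{\hat w^{n+1}}
\;\to\;\frac{\chi}{n},
\end{equation}
where $\int d\tau\,\chi f=f(q)+f(q')$. We obtain
\begin{align}
J_0&\to-NZ'-N\delta Z\chi,\nn\\
J_1&\to-(N+2)Z'-N\delta Z\chi,\nn\\
J_2&\to-(N+1)(\delta Z')'-(N-1)Z'\chi .
\end{align}
Both $Z'$ and $\delta Z\chi$ integrate to $Z(q)-Z(q')$, so $J_0$ and
$J_1$ cancel in (\ref{Jsum}). The integral equals
$-N[Z'(q)+Z'(q')]/(N+1)$. Together with (\ref{ax}) this completes the
proof of (\ref{ends}).

\begin{description}
\item[Step 3: Sum over spins.]
\end{description}
For light-like $n$ and $y=2P\cd n/\Delta\cd n$, the definition of the
GPDs gives
\begin{align}
O_N(n)&=\frac{2N!\,(N-1)!}{(2N)!}(\Delta\cd n)^{N-1}
 \sum_i(W_i\cd n)\,p_i(y),\nn\\
p_i(y)&=\int_{-1}^1\!dx\,P_N'(xy)\,G_i(x,1/y,t).
\label{mom}
\end{align}
Here $P_N$ is a Legendre polynomial, and $i=M,E$ for even and $i=A,P$
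for odd $N$. The Breit frame spinor products are
\begin{align}
W_M&=iQ\,(0,\sigma_y,-\sigma_x,0), & W_E&=(2m,0,0,0),\nn\\
W_A&=\beta Q\,(0,\sigma_x,\sigma_y,0), & W_P&=(0,0,0,2m\sigma_z).
\end{align}
At $n=q$ and $n=q'$ one has $\Delta\cd n=\pm t/2$ and $y=\mp\nu$. With
$h=N(N+1)$, the moment $p_i$ thus enters (\ref{ends}) with the
coefficient $g_N=2(2N+1)k_N/h$. We use the Legendre series
\begin{align}
\sum_{N\ge1}\frac{2N+1}{h^2}\,P_N'(y)
 &=-\frac{1}{1+y}\ln\frac{1-y}{2},\nn\\
\sum_{N\,\rm even}\frac{2(2N+1)}{h(h-2)}\,P_N'(y)
 &=\frac12\ln\frac{1+y}{1-y},
\end{align}
which follow from the orthogonality of the $P_N'$ with weight $1-y^2$.
Since $g_N/(2N+1)$ equals $1/h^2$ for odd $N$ and $2/[h(h-2)]-1/h^2$ for
even $N$, they give
\begin{equation}
\sum_{N\,\rm odd}g_NP_N'=C,\qquad\sum_{N\,\rm even}g_NP_N'=yC .
\end{equation}
The sums of $g_Np_i$ are therefore the $F_i$. By the Legendre equation
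those of $h\,g_Np_i$ are the $\hat F_i$.

These series converge as distributions for $|\nu|<1$, where the double
distribution representation \cite{Diehl} confines the argument of
$P_N'$ to $[-1,1]$. The Feynman prescription adds $i0$ to $q^2$ and
$q'^2$, and hence to $q\cd q'$. As $\nu=P\cd\Sigma/(q\cd q')$, the
physical region is reached at $\nu-i0$.

The derivative $e\cd\partial$ is tangent to the light cone, because
$q+\varepsilon e$ and $q'+\varepsilon e$ are light-like. Hence
\begin{align}
{\cal M}(e,e)=-\!\!\sum_{n=q,q'}\!(e\cd\partial)^2\,
 n\cd\big[&W_MF_M+W_EF_E\nn\\
 &+\lambda W_AF_A+\lambda W_PF_P\big],
\end{align}
where the argument $4P\cd n/Q^2$ of the $F_i$ has the derivative
$\sqrt2\,\beta\sinh\zeta/Q$. The term with $W_P$ cancels between $q$ and
$q'$. Inserting the other $W_i$ gives $A_\pm$ and $A_E$ in (\ref{main}).

The derivative $\Delta\cd\partial$ leaves the light cone. Let $f$ be any
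homogeneous extension of (\ref{mom}). Writing $f=O_N+n^2g$ and using
$\partial^2O_N=0$, one obtains the standard relation
\begin{equation}
N\Delta\cd\partial\,O_N
=N\Delta\cd\partial f-\tfrac12(\Delta\cd n)\,\partial^2f
\end{equation}
at $n^2=0$. With $P\cd\Delta=0$ and $4P^2=-t\beta^2$, this replaces
$(W\cd n)\,p$ in (\ref{mom}) by
\begin{align}
&(W\cd\Delta)(yp)'-2(W\cd P)\,p'\nn\\
&\quad+\frac{t\,W\cd n}{2\,\Delta\cd n}
 \Big\{h\,p-\big[(y^2-\beta^2)p\big]''\Big\},
\label{div}
\end{align}
where primes now denote $d/dy$. The vectors $W_M$ and $W_A$ are
orthogonal to $P$ and $\Delta$. The term with $W_A$ cancels between $q$
and $q'$, and the one with $W_M$ gives $B_M$. For $W_E$ and $W_P$ the
expression (\ref{div}) equals
\begin{align}
&-\frac{mQ}{\beta}\Big\{h\,yp-\big[(y^2-\beta^2)(yp)'\big]'\Big\},\nn\\
&-mQ\,\sigma_z\Big\{h\,p-\big[(y^2-\beta^2)p'\big]'\Big\},
\end{align}
respectively. These give $B_E$ and $B_P$, which completes the derivation
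of (\ref{main}).

The result can be checked on a free massless quark, for which
$G_M=G_A=\delta(x-1)$. Since $[(y^2-1)C]''=1/(1-y^2)$, all logarithms
cancel between the vector and axial terms. We get $A_+=2\sqrt{-s/u}$ and
$A_-=2\sqrt{-u/s}$, and the other amplitudes vanish. These are the known
tree amplitudes \cite{hkm}. In addition, $2(N-1)k_N$ is the $N$th moment
of the photon-to-quark splitting function, unpolarized for even and
polarized for odd $N$. This is expected from the relation between
partial waves and anomalous dimensions \cite{CHW}. Up to normalization
and symmetrization in $y$, the kernels $C$ and $yC$ are the functions
$T_{10}$ and $T_{11}$ of the twist-four helicity-flip amplitude in
\cite{BJM25}.

To compare with \cite{DFHK} we take the handbag limit, in which the
active quark carries the whole proton momentum:
$G_i=R_i(t)\,\delta(x-1)$. In the usual notation $R_M=R_V+R_T$ and
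$R_E=R_V-R_T/\rho$. The arguments of the logarithms in $C(\nu)$ are then
$\hat u/Q^2$ and $\hat s/Q^2$, with $\hat s=s-m^2$ and $\hat u=u-m^2$.
The OPE thus selects the variables of scenario~2 in \cite{DFHK}. It
also gives terms that are absent from the massless cross section. For
$R_A=R_M$ we find
\begin{align}
A_\pm&=R_M\,\frac{2\sinh\zeta\,(\nu\pm\beta)}{\nu^2-1}\,
 (1+\rho\,\Omega),\nn\\
A_E&=R_E\,\frac{4m\beta\sinh^2\!\zeta}{Q\,(\nu^2-1)}\,(1-\Omega),\nn\\
B_M&=2R_M\,\rho\sinh\zeta\,(\nu C)'',\nn\\
B_E&=\frac{4m}{Q}R_E\big[2\beta(\nu C)'+\rho\cosh\zeta\,(\nu C)''\big],
\nn\\
B_P&=\frac{4m}{Q}R_P\big[2(\nu C)'+\rho\,C''\big],
\label{hb}
\end{align}
where $\Omega=(\nu^2-1)C''$ is given by
\begin{equation}
\Omega=\frac{t^2}{4\hat s\hat u}
 -\frac{t\hat u}{2\hat s^2}\Big(\ln\frac{\hat u}{t}+i\pi\Big)
 -\frac{t\hat s}{2\hat u^2}\ln\frac{\hat s}{-t}\,.
\end{equation}
For $R_A\ne R_M$ the amplitudes (\ref{main}) differ from the usual
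handbag formula even at $m=0$, by terms proportional to $R_M-R_A$. This
combination describes a quark with helicity opposite to that of the
proton. It is absent at leading power in the analysis of \cite{KV14}.

Table~\ref{tab} compares (\ref{hb}) with the three scenarios when all
$R_i$ are equal to a single form factor $R$, so that $R_T=0$.
Scenario~1 uses the external variables $s,t,u$ in the massless formula.
Scenario~3 uses massless kinematics with $\hat s=s-m^2$ at the physical
c.m.\ angle $\theta$; it shifts the argument of $R$, which we take
proportional to $1/t^2$. The entries follow by direct substitution with
$m=0.94\gev$. For example, at $4.3\gev$ and $90^\circ$ one has
$\rho=0.97$ and $\Omega=0.478-0.389\,i$. The amplitudes $A_\pm$, $A_E$
and $B_i$ then contribute $5.38$, $0.69$ and $0.37$ to $S/R^2$, whereas
scenario~2 gives $4.74$. At all six points the all-order result lies
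above the range of the scenarios. At $12\gev$ it still exceeds
scenario~2 by $6$ to $29\%$.

\begin{table}
\caption{\label{tab} The cross section in the handbag limit with equal
form factors, divided by that in scenario~2 of \cite{DFHK}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$E^\gamma_L$ [GeV] & $\theta$ & scenario 1 & scenario 3 &
Eq.~(\ref{hb})\\
\hline
4.3 & $60^\circ$  & 1.10 & 0.67 & 1.16\\
4.3 & $90^\circ$  & 1.23 & 0.70 & 1.36\\
4.3 & $120^\circ$ & 1.57 & 0.82 & 1.63\\
12  & $60^\circ$  & 1.03 & 0.86 & 1.06\\
12  & $90^\circ$  & 1.07 & 0.88 & 1.14\\
12  & $120^\circ$ & 1.18 & 0.94 & 1.29\\
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the spin correlations. For $\lambda=+1$ and an unpolarized
target, Eq.~(\ref{spin}) gives the recoil polarization
\begin{align}
S\,\Pi_z&=\tfrac12\big(|A_+|^2-|A_-|^2\big)+2\,{\rm Re}\,(B_P^*B_E),\nn\\
S\,\Pi_x&=-{\rm Re}\big[A_E^*(A_+-A_-)\big]+2\,{\rm Re}\,(B_P^*B_M).
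\end{align}
In the rest frame of the outgoing proton, the c.m.\ helicity axis points
opposite to the outgoing photon. It makes an angle $\omega$ with the $z$
axis, where $\cos\omega=(s+m^2)/[\beta(s-m^2)]$. Hence
\begin{align}
K_{LL}&=\Pi_z\cos\omega-\Pi_x\sin\omega,\nn\\
K_{LS}&=\Pi_z\sin\omega+\Pi_x\cos\omega .
\label{K}
\end{align}
The initial-state correlation $A_{LL}$ is obtained in the same way and
equals $K_{LL}$ with $B_P\to-B_P$. The handbag relation $A_{LL}=K_{LL}$
is thus violated already at order $\alpha_s^0$, by
\begin{equation}
K_{LL}-A_{LL}=\frac4S\,{\rm Re}
\big[B_P^*(B_E\cos\omega-B_M\sin\omega)\big].
\end{equation}

For the ratio $K_{LS}/K_{LL}$ we insert (\ref{hb}) into (\ref{K}) and
expand in $m/Q$ at fixed $R_i/R_M$. This gives
\begin{equation}
\frac{K_{LS}}{K_{LL}}=\frac{2m}{Q}
\bigg[\sqrt{\frac{-u}{s}}-k(\theta)\,\frac{R_E}{R_M}\bigg]
+{\cal O}\Big(\frac{m^3}{Q^3}\Big)
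\label{ratio}
\end{equation}
with
\begin{equation}
k(\theta)=\frac{2\sqrt{-su}}{s-u}\,\big(1-{\rm Re}\,\Omega\big).
\end{equation}
The usual handbag expression \cite{Kroll17}, which incorporates the sign
correction in the erratum of \cite{hkm}, is (\ref{ratio}) with $k=1$.
It has this form in all three scenarios, which is why they agree so
well for this ratio. We find instead
$k(90^\circ)=\frac{2\sqrt2}{3}(\frac98-\ln2)=0.41$, along with
$k(60^\circ)=0.81$ and $k(120^\circ)=-0.21$. Since $k$ multiplies the
only term that depends on $R_T$, it directly affects the value of
$R_T/R_V$ extracted from the ratio. This effect persists at high energy.

In conclusion, the kinematic power corrections to real Compton
scattering can be summed to all orders. The amplitudes (\ref{main})
replace the choice between mass prescriptions by a definite expression
in terms of GPDs. In the handbag limit they show that the spread between
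prescriptions does not bound the mass correction, and that the stability
of $K_{LS}/K_{LL}$ under a change of prescription is not enough to
determine $R_T/R_V$. Our numbers refer to this idealized limit, and a
comparison with data will require GPDs at large $-t$ and nonzero
skewness. It will also require estimates of radiative corrections and of
dynamical higher-twist operators \cite{KV15}, which may be as large as
the terms calculated here.

\end{document}
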